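# The approximation threshold for rainbow connection is k²/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a graph can be rainbow connected with k colours. How many colours does a polynomial-time algorithm need? We show that the answer is k²/4 + O(k), unless P = NP. The best previous bounds were about 2k from below and about k² from above. In particular, the rainbow connection number is NP-hard to approximate within every constant factor. In terms of the number n of vertices, we improve the approximation ratio from O(√n) to O(n^{1/5} log n). The same methods show that the oriented diameter is NP-hard to approximate within every constant factor, and can be approximated within O(log n).

## 1. Introduction

Graphs are finite, simple and connected unless stated otherwise. A path in an edge-coloured graph is *rainbow* if its edges have distinct colours. A *rainbow colouring* is an edge colouring in which any two vertices are joined by a rainbow path. The *rainbow connection number* rc(G) is the least number of colours in a rainbow colouring of G [7].

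### Previous results

Chakraborty, Fischer, Matsliah and Yuster [5] proved that computing rc is NP-hard. They asked how many colours an efficient algorithm needs when rc(G) is promised to be small. They suggested that distinguishing rc(G) = 2 from rc(G) > k might be NP-hard for every constant k.

The best general results known to us are the following.

* **Algorithms.** Basavaraju, Chandran, Rajendraprasad and Ramaswamy [4] colour every bridgeless graph of radius r with at most r(r+2) colours in polynomial time. This gives at most k² + 3k colours when rc(G) = k, so the suggested hardness fails unless P = NP. Together with the trivial bound n − 1, it gives approximation ratio O(min{k, n/k}) = O(√n).
* **Hardness.** Chandran and Rajendraprasad [6] proved that distinguishing rc(G) ≤ 2t+2 from rc(G) ≥ 4t+2 is NP-hard for every t ≥ 1. This excludes ratios below 2. Much stronger hardness is known for the variant in which the paths must be shortest paths [3].

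These results leave open whether rc has a constant-factor approximation.

### New results

Our main theorem answers the question of [5] up to a lower-order term.

**Theorem 1.**

(a) *For every fixed r ≥ 2, it is NP-hard to distinguish rc(G) ≤ 2r+1 from rc(G) = r(r+2) among bridgeless graphs of radius r. Hence, for every fixed k ≥ 5, it is NP-hard to distinguish*

$$rc(G)\le k\qquad\text{from}\qquad rc(G)\ge\lceil k/2\rceil^2-1 .$$

(b) *There is a polynomial-time algorithm that rainbow colours every graph G with at most k²/4 + 5k colours, where k = rc(G). On a bridgeless graph of diameter d it uses at most d²/4 + 4d colours.*

Thus rc has no constant-factor approximation unless P = NP. Moreover, the guarantee r(r+2) of [4] cannot be improved by even one colour, even when 2r+1 colours are promised to suffice.

In Theorem 1(a), k is fixed while n grows. When k is much larger than log² n, one can use far fewer than k² colours.

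**Theorem 2.** *There is a polynomial-time algorithm that rainbow colours every n-vertex graph G with*

$$O\big(k\cdot\min\{\sqrt k,\ n^{1/5}\}\cdot\log n\big)$$

*colours, where k = rc(G).*

The *oriented diameter* od(G) of a bridgeless graph is the least diameter of a strongly connected orientation of G. Chvátal and Thomassen [8] proved that computing it is NP-hard and that od(G) ≤ 2d² + 2d, where d is the diameter of G. Ai, Feng, Lei and Ren [2] construct an orientation of diameter at most d²/2 + 7d in polynomial time; see also [1]. To our knowledge, neither super-constant hardness nor a polylogarithmic approximation was known.

**Theorem 3.**

(a) *For every fixed r ≥ 3, it is NP-hard to distinguish od(G) ≤ 4r from od(G) ≥ r(r+2).*

(b) *An orientation of diameter O(od(G) log n) can be found in polynomial time.*

### The idea of the reduction

We reduce from colouring a hypergraph H. Our graph is a tree of depth r with extra edges between leaves. Its vertices are local views of H, and deeper vertices see farther. An edge between leaves shifts the viewpoint by one step.

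A 2-colouring of H splits the branches into two classes that use different palettes, and then 2r+1 colours suffice. Suppose instead that H has very large chromatic number. A Ramsey argument finds a leaf that can be shifted many times, in any directions, without changing the colours on its path to the root. A short path from this leaf to the root can avoid the colour at depth j only by a detour from depth j down to the leaves and back. For two such leaves with the same colour sequence, one of the two must make this detour at every depth.

## 2. Preliminaries

Apart from standard facts about flows, Theorems 1–3 use two published results. A colouring of a hypergraph is proper if no edge is monochromatic.

**Theorem A** (Dinur, Regev and Smyth [9]). *For every fixed c ≥ 2, it is NP-hard to distinguish 2-colourable 3-uniform hypergraphs from those that are not c-colourable.*

A *core* of G is a nonempty vertex set C, together with a colouring of some edges of G[C], such that any two vertices of C are joined by a rainbow path of coloured edges. A core with C = V(G) gives a rainbow colouring, since the remaining edges can be coloured arbitrarily.

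**Theorem B** (Basavaraju et al. [4, Lemma 3], applied m times). *Let G be bridgeless, and let C be a core such that every vertex is within distance m of C. The colouring of C extends in polynomial time to a rainbow colouring of G with at most m(m+2) new colours.*

The next lemma is a variant of the ear colouring in [4].

**Lemma 4.** *Let C be a core. Take a family of walks that have both ends in C and use only uncoloured edges. Suppose their edges receive new colours of two kinds:*

* *private colours, each used on only one edge;*
* *numbered colours, which strictly increase along each walk.*

*Then C together with the vertices of the walks is a core.*

*Proof.* Regard each vertex of C as a walk of length zero. For a vertex u on a walk, choose t(u) so that the numbered colours before u are at most t(u) and those after u exceed t(u).

Suppose t(u) ≤ t(v). Go from u back to the start of its walk. Then follow a rainbow path in C to the end of the walk of v, and go backwards along that walk to v. No two distinct edges used have the same colour, so these edges contain a rainbow u–v path. ∎

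**Bridges.** In a rainbow colouring all bridges have distinct colours, so G has at most rc(G) bridges. Let G° be obtained by contracting them. Then G° is bridgeless and diam(G°) ≤ rc(G°) ≤ rc(G). Any rainbow colouring of G° extends to G by giving each bridge a private colour. So, at a cost of at most rc(G) colours, our algorithms may assume that G is bridgeless.

## 3. A Ramsey lemma for local views

The power-set arguments in this section go back to arc colourings of digraphs [10] and to Linial's lower bound for distributed colouring [11]. Arc graphs were used for hardness of colouring in [13].

Let S = {a, a⁻¹, b, b⁻¹} be a set of four symbols. A *system* is a finite nonempty set D with a binary relation →ₛ for each s ∈ S, such that:

* x →ₛ y if and only if $y\to_{s^{-1}}x$;
* for every x ∈ D and s ∈ S, there is some y with x →ₛ y.

If x →ₛ y, we call (x, y) an *s-arc* and y an *s-neighbour* of x.

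A system D is *M-recurrent* if, for every function f on D with at most M values, there are an a-arc and a b-arc such that f takes the same value on all four of their ends.

### The base system

Let H be a 3-uniform hypergraph with at least one edge. Let D₀ consist of all ordered triples (x, y, z) such that {x, y, z} is an edge of H. The a-neighbours of (x, y, z) are the triples beginning with y. Its b-neighbours are the triples beginning with z.

This is a system. Indeed, (y, x, z) is both an a-neighbour and an a⁻¹-neighbour of (x, y, z), and (z, y, x) does the same for b.

**Lemma 5.** *If H is not $2^M$-colourable, then D₀ is M-recurrent.*

*Proof.* Given f, colour each vertex v of H by the set F(v) of values of f on triples beginning with v. Some edge {x, y, z} has F(x) = F(y) = F(z). The value f(x, y, z) lies in F(x). It is therefore also taken on a triple beginning with y and on a triple beginning with z. These give the two arcs. ∎

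### Stars

A *star* in a system D is a tuple ξ = (x; (xₛ)_{s∈S}) with x →ₛ xₛ for all s. We call x its *centre* and xₛ its *s-entry*. Let D* be the set of stars. For stars ξ and η with centres x and y, put

$$\xi\to_s\eta\quad\Longleftrightarrow\quad x_s=y\ \text{ and }\ y_{s^{-1}}=x .$$

This is again a system: an s-neighbour of ξ is obtained by taking any star with centre xₛ and s⁻¹-entry x. Also |D*| ≤ |D|⁵.

**Lemma 6.** *For every M there is M′ such that D\* is M-recurrent whenever D is M′-recurrent.*

*Proof.* List S as s₁, …, s₄. A *j-star* is a centre together with valid entries for s₁, …, sⱼ only. For j-stars ξ and η with centres x and y, write ξ →ₛ η if all of the following hold:

* x →ₛ y;
* the s-entry of ξ is y, if that entry is present;
* the s⁻¹-entry of η is x, if that entry is present.

For j = 0 and j = 4, these are the relations of D and D* respectively.

Let f be a function on D* with at most M values. Put f₄ = f, and for j = 3, 2, 1, 0 define

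$$f_j(\xi)=\{f_{j+1}(\xi'):\ \xi'\text{ is a }(j+1)\text{-star extending }\xi\}.$$

The number of values of f₀ is bounded by some M′ depending only on M. Assume that D is M′-recurrent. We prove by induction on j that there are an a-arc and a b-arc of j-stars on whose four ends fⱼ takes a common value γⱼ. The case j = 0 holds by assumption, and the case j = 4 is the lemma.

Take such arcs for some j < 4, and let s = s_{j+1}. One of them, read in the appropriate direction, is an s-arc ξ →ₛ η. Extend ξ to ξ′ by taking the centre of η as its s-entry, and put γ_{j+1} = f_{j+1}(ξ′).

Then γ_{j+1} belongs to the set fⱼ(ξ) = γⱼ. Each of the other three ends also has fⱼ-value γⱼ, so it has an extension with f_{j+1}-value γ_{j+1}. We extend the four ends separately, even if some of them coincide. The only new condition on the two arcs concerns the s-entry of ξ′, and it holds by construction. ∎

**Lemma 7.** *Let D be $16^qM$-recurrent, and let f be a function on D with at most M values. There are nonempty sets Y₀ ⊇ Y₁ ⊇ … ⊇ Y_q such that f is constant on Y₀ and, for all i < q and s ∈ S, every element of Y_{i+1} has an s-neighbour in Yᵢ.*

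*Proof.* Put g₀ = f and g_{i+1}(x) = (gᵢ(x), Σᵢ(x)), where

$$\Sigma_i(x)=\{s\in S:\ x\text{ has an }s\text{-neighbour }y\text{ with }g_i(y)=g_i(x)\}.$$

The function g_q has at most $16^qM$ values. So it is constant on the ends of some a-arc and some b-arc. Each gᵢ is then constant on these ends, say with value γᵢ. Put Yᵢ = gᵢ⁻¹(γᵢ). These sets are nonempty and nested.

For i < q, each s ∈ S belongs to Σᵢ(x) for one of the four ends x. All four ends have the same set Σᵢ, so this set is S. Hence γ_{i+1} = (γᵢ, S), which is the required property. ∎

## 4. The reduction

Fix r ≥ 2 and put

$$q=r(r+2)-1 .$$

Given H, form D₀ and define D_{i+1} = Dᵢ* for i < rq. For i ≤ j, let πᵢ: Dⱼ → Dᵢ be the map that takes centres j − i times. It is surjective and maps s-arcs to s-arcs.

Suppose ξ →ₛ η in D_{rq} and 1 ≤ i ≤ rq. Then πᵢ(ξ) →ₛ πᵢ(η), so π_{i−1}(η) is the s-entry of πᵢ(ξ). Consequently,

$$\xi\to_s\eta,\quad \xi'\to_s\eta',\quad \pi_i(\xi)=\pi_i(\xi')\quad\Longrightarrow\quad \pi_{i-1}(\eta)=\pi_{i-1}(\eta'). \tag{1}$$

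### The graph

Build a tree with root o whose vertices at depth j, for 1 ≤ j ≤ r, are the elements of D_{jq}. Vertices at depth 1 have parent o. For j ≥ 2, the parent of a vertex ξ at depth j is π_{(j−1)q}(ξ). The leaves are exactly the elements of D_{rq}.

Join two leaves ξ and η by a *cross edge* whenever ξ →ₛ η for some s. Call the resulting graph G₁. Let G consist of qʳ + 1 copies of G₁ with their roots identified. (Gluing many copies is also used in the extremal examples of [4].) For fixed r, the construction takes polynomial time.

The *base* of a non-root vertex ξ is the first coordinate of π₀(ξ), which is a vertex of H. A non-root vertex has the same base as its descendants. The two ends of a cross edge have different bases. So there are no loops, and each cross edge forms a cycle of length 2r+1 with two root-to-leaf paths.

Every leaf meets a cross edge, so every edge lies on such a cycle and G is bridgeless. Every vertex is within distance r of o, and leaves in different copies are at distance 2r. Thus G has radius r. Theorem B with C = {o} gives rc(G) ≤ r(r+2).

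### Completeness

**Lemma 8.** *If H is 2-colourable, then rc(G) ≤ 2r+1 and od(G) ≤ 4r.*

*Proof.* Colour H properly with red and blue. Call a non-root vertex of G red or blue according to its base. The edge from a vertex at depth j to its parent gets colour j if the vertex is red, and colour 2r+2−j if it is blue. All cross edges get colour r+1.

A leaf ξ with π₀(ξ) = (x, y, z) has an a-neighbour with base y and a b-neighbour with base z. Since {x, y, z} is not monochromatic, ξ is adjacent to a leaf of the opposite colour. Hence every vertex lies on a cycle through o whose edges are coloured 1, 2, …, 2r+1 in order. Lemma 4 with C = {o} shows that the colouring is a rainbow colouring.

For the orientation, direct the tree edges of red branches away from o and those of blue branches towards o. Direct red–blue cross edges from red to blue, and the other cross edges arbitrarily. The cycles above become directed cycles. So every vertex is within distance 2r of o in both directions. ∎

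### Soundness

By Lemma 5 and rq applications of Lemma 6, there is a constant c = c(r) with the following property: if H is not c-colourable, then D_{rq} is $16^q q^r$-recurrent.

**Lemma 9.** *Suppose H is not c-colourable, and label the edges of G arbitrarily from {1, …, q}. Then there are vertices u and v such that every u–v path of length at most q contains two distinct tree edges with the same label, one traversed towards o and the other away from o.*

*Proof.* First work in one copy of G₁. For a leaf ξ, let f(ξ) ∈ {1, …, q}ʳ be the sequence of labels on the tree path from o to ξ. Apply Lemma 7 to f. Let γ = (γ₁, …, γ_r) be the value of f on Y₀, and choose u ∈ Y_q.

Let P = z₀z₁…z_m be any path from z₀ = u to z_m = o with m ≤ q. Let τⱼ be the first index at which P has depth j. Thus 0 = τ_r < τ_{r−1} < … < τ₀ = m.

**Claim 1.** *For 1 ≤ j ≤ r, the edge from $z_{\tau_j}$ to its parent has label γⱼ.*

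Suppose the i-th cross edge of P is traversed from ξ to η, and choose sᵢ ∈ S with $\xi\to_{s_i}\eta$. There are at most q cross edges on P. So Lemma 7 lets us choose leaves σ₀ = u, σ₁, σ₂, … with

$$\sigma_i\in Y_{q-i}\qquad\text{and}\qquad \sigma_{i-1}\to_{s_i}\sigma_i .$$

All of them have f-value γ.

The claim is clear for j = r, so fix j < r. Let h(t) be the number of cross edges in z₀…z_t. For t < τⱼ, the vertex z_t has depth at least j+1. We show by induction that for these t,

$$\pi_{(j+1)q-h(t)}(z_t)=\pi_{(j+1)q-h(t)}(\sigma_{h(t)}). \tag{2}$$

This holds for t = 0. A tree edge between vertices of depth at least j+1 changes neither h nor the image under π_{(j+1)q}, so it preserves (2). A cross edge preserves (2) by (1).

Now take t = τⱼ − 1. Since h(t) ≤ q, equation (2) gives

$$z_{\tau_j}=\pi_{jq}(z_t)=\pi_{jq}(\sigma_{h(t)}).$$

So $z_{\tau_j}$ is the depth-j ancestor of a leaf with f-value γ. This proves Claim 1.

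Call j *fast* for P if τ_{j−1} = τⱼ + 1. By Claim 1, if j is fast then P traverses a tree edge with label γⱼ towards o.

**Claim 2.** *If j is not fast, then τ_{j−1} − τⱼ ≥ 2(r−j) + 2.*

In this case P does not move from $z_{\tau_j}$ to its parent. Only leaves meet cross edges, and P repeats no vertex. So P descends r−j edges to a leaf and then takes a cross edge. It needs at least r−j+1 further edges to reach depth j−1. This proves Claim 2.

Carry out this construction in each of the qʳ + 1 copies. Two copies have the same sequence γ. Let u and v be their chosen leaves.

A u–v path of length at most q passes through o. It consists of a u–o path P followed by the reverse of a v–o path P′. If no j is fast for both P and P′, then Claim 2 gives

$$|P|+|P'|\ \ge\ \sum_{j=1}^r\big(2(r-j)+3\big)=r(r+2)>q,$$

a contradiction. So some j is fast for both, and this gives the two required edges with label γⱼ. ∎

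### Proof of Theorems 1(a) and 3(a)

Suppose H is not c-colourable.

In a colouring of G with at most q colours, every rainbow path has length at most q. By Lemma 9, some pair of vertices has no rainbow path. Hence rc(G) = r(r+2).

Given an orientation of G, label a tree edge 1 if it points towards o and 2 otherwise. Label the cross edges arbitrarily. By Lemma 9, some pair u, v has no directed u–v path of length at most q. Hence od(G) ≥ r(r+2).

Lemma 8 and Theorem A now give both hardness statements. For the version with k, take r = ⌈k/2⌉ − 1. Then 2r+1 ≤ k and r(r+2) = ⌈k/2⌉² − 1. ∎

A colouring with a bounded number of colours can be checked in polynomial time. So the corresponding search problem is NP-hard as well.

## 5. The matching algorithm

We find a core that uses O(d) colours and is within distance d/2 of every vertex. The idea of partitioning the vertices by their distances to two far-apart vertices is taken from the work of Ai et al. [1] on oriented diameter.

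*Proof of Theorem 1(b).* Let G be bridgeless with diameter d ≥ 1. Choose vertices x₀ and y₀ at distance d, and a shortest path Q between them. Put α(v) = dist(x₀, v) and β(v) = dist(y₀, v), and let

$$X=\{v:\alpha(v)\le\beta(v)\},\qquad Y=\{v:\beta(v)<\alpha(v)\}.$$

If w lies on a shortest path from x₀ to some x ∈ X, then

$$\alpha(w)=\alpha(x)-\operatorname{dist}(w,x)\le\beta(x)-\operatorname{dist}(w,x)\le\beta(w).$$

So this path stays in X. Similarly, a shortest path from y ∈ Y to y₀ stays in Y.

For every edge xy with x ∈ X and y ∈ Y, form a closed walk from four parts: a shortest x₀–x path, the edge xy, a shortest y–y₀ path, and Q back to x₀. Give the d edges of Q private colours. Colour the other edges of these walks as follows.

* An edge inside X whose ends have α-values i−1 and i gets colour i. Here 1 ≤ i ≤ d.
* An edge between X and Y gets colour d+1.
* An edge inside Y whose ends have β-values i and i−1 gets colour 2d+1−i. Here 1 ≤ i ≤ d−1.

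The numbered colours increase along every walk. Lemma 4, starting from {x₀}, gives a core C with at most 3d colours. It contains both ends of every edge between X and Y.

Let v ∈ X. A shortest path from v to y₀ leaves X along some edge xy, so x ∈ C. Since 2β(x) ≥ α(x) + β(x) ≥ d, we have

$$\operatorname{dist}(v,x)=\beta(v)-\beta(x)\le d/2 .$$

The same argument applies to v ∈ Y, using a shortest path to x₀.

Theorem B with m = ⌊d/2⌋ now gives a rainbow colouring with at most 3d + m(m+2) ≤ d²/4 + 4d colours. For a general graph with rc(G) = k, the graph G° has diameter at most k, and the bridges cost at most k more colours. ∎

## 6. Algorithms for large optimum

Let G be bridgeless, and let k be an integer with diam(G) ≤ k ≤ n. Fix a breadth-first search tree T with root ρ. We grow a vertex set C in phases, starting from C = {ρ}.

In each phase we use the following notation.

* A *branch* is a component B of T − C.
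* v_B is a centroid of B, so every component of B − v_B has at most |B|/2 vertices.
* N_B is the multigraph obtained from G by identifying all vertices outside B into one vertex o_B and deleting loops. It is bridgeless.
* An *escape path* is a v_B–o_B path in N_B.
* The *trunk* P_B is the escape path that follows T from v_B towards ρ until it reaches C. It has at most k edges. Trunks of different branches are edge-disjoint.

A *plan of size L* assigns to each branch B a subgraph J_B of N_B and a set F_B ⊆ E(P_B), such that:

1. J_B contains P_B and has at most L vertices;
2. every edge that separates v_B from o_B in J_B belongs to F_B.

### Using a plan

Let Φ be the sum of |B|² over all branches.

**Lemma 10.** *Given a plan of size L, one can enlarge C in polynomial time so that Φ falls to at most 5/6 of its value, and the following hold.*

(i) *If C is a core, the enlarged set can be made a core with at most 2L + k + Σ|F_B| new colours.*

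(ii) *If every F_B is empty, one can orient some edges, each inside the new set but not inside the old one, so that every new vertex is within directed distance 2L + k of the old set in both directions.*

*Proof.* In J_B, give the edges of F_B capacity 2 and all other edges capacity 1. Every cut between v_B and o_B has capacity at least 2. Start with a unit flow along P_B and augment it by one unit. The augmenting path stops on reaching o_B, so it does not cancel the flow on the last edge of P_B.

The resulting flow gives two escape paths that share only edges of F_B, and one of them ends with the last edge of P_B. Together they form a walk W_B in G with at most 2L edges. It starts in C, passes through v_B, has all its inner vertices in B, and ends at a vertex w_B ∉ B. It repeats only edges of F_B.

Draw an arrow from B to B′ if w_B lies in the branch B′. Each branch has at most one outgoing arrow, so the underlying graph can be properly 3-coloured in polynomial time. Choose a colour class I that contributes at least Φ/3 to Φ.

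For each B ∈ I, extend W_B by its *tail*: the possibly empty path that follows T from w_B towards ρ until it reaches C. Add the vertices of these extended walks to C. Each B ∈ I loses its centroid, so its contribution to Φ is at least halved. The other contributions do not increase. This proves the bound on Φ.

No arrow joins two members of I. Hence the walks W_B for B ∈ I share no edges with each other or with any tail. Tails may overlap each other. None of these edges lies inside the old set C.

For (i), colour the i-th edge of W_B with i, unless it belongs to F_B, in which case give it a private colour. A tail edge joining depths j and j−1 of T gets colour 2L+k+1−j. Lemma 4 applies.

For (ii), orient each extended walk forwards. This is consistent, because no W_B repeats an edge and all tails run towards ρ. ∎

Initially Φ ≤ n², so C = V(G) after O(log n) phases.

*Proof of Theorem 3(b).* Take k = diam(G) ≤ od(G). An optimal orientation has a closed directed walk through v_B and ρ with at most 2 od(G) edges. This walk crosses every cut between v_B and ρ on at least two distinct edges. By Menger's theorem, there are two edge-disjoint escape paths of total length at most 2 od(G).

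Find a shortest such pair by minimum-cost flow. Let J_B be its union with P_B, and let F_B be empty. This is a plan of size O(od(G)). Apply Lemma 10(ii) in every phase, and orient the remaining edges arbitrarily. Every vertex is then within distance O(od(G) log n) of ρ in both directions. ∎

### Finding a plan for rainbow colouring

Put g = ⌈min{√k, n^{1/5}}⌉.

**Lemma 11.** *A plan of size O(gk) can be found in polynomial time. If rc(G) ≤ k, this plan satisfies Σ|F_B| = O(gk).*

*Proof.* Treat each branch separately, starting with J_B = P_B and F_B = E(P_B). While |F_B| > k/g, look for an escape path Q with at most k edges such that

$$|F_B\setminus E(Q)|\ \ge\ \frac{|F_B|^2}{64k}. \tag{3}$$

If Q exists, add it to J_B and replace F_B by F_B ∩ E(Q). This preserves condition 2 of a plan. If no such Q exists, stop and call B *stuck*. The test takes polynomial time: give the edges of F_B weight 1 and the others weight 0, and find a lightest escape path with at most k edges.

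Each step either empties F_B or increases 1/|F_B| by at least 1/(64k). So there are at most 64g steps, and J_B has O(gk) vertices.

**Stuck branches.** Assume rc(G) ≤ k and fix a rainbow colouring with k colours. Let t > 0, and suppose there are m stuck branches with t ≤ |F_B| < 2t. We show that their sets F_B have total size at most 8k. Put h = ⌈t/2⌉.

For such a branch B, a rainbow path from v_B to ρ begins with an escape path of length at most k. Since (3) fails and |F_B| ≤ k, this path contains more than half of F_B. So we can choose a set Γ_B of exactly h colours that appear on F_B.

Now take two such branches B ≠ B′, and a rainbow path R from v_B to v_{B′}. Read from either end, R begins with an escape path of length at most k. It therefore misses fewer than (2t)²/(64k) ≤ h²/(4k) edges of each of F_B and F_{B′}. For each colour in Γ_B ∩ Γ_{B′}, it must miss an edge of that colour in one of these two disjoint sets. Hence

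$$|\Gamma_B\cap\Gamma_{B'}|\le \frac{h^2}{2k}.$$

Let mᵢ be the number of the sets Γ_B that contain colour i. By Cauchy–Schwarz,

$$(mh)^2=\Big(\sum_{i=1}^k m_i\Big)^2\le k\sum_{i=1}^k m_i^2=k\sum_{B,B'}|\Gamma_B\cap\Gamma_{B'}|\le kmh+\frac{(mh)^2}{2}.$$

Thus mh ≤ 2k, and the total size is at most 2tm ≤ 4mh ≤ 8k.

Every stuck branch has k/g < |F_B| ≤ k. Summing over dyadic values of t, the stuck branches contribute at most 8k(1 + log₂ g) = O(gk).

**The other branches.** These have |F_B| ≤ k/g. There are two cases.

*Case 1: √k ≤ n^{1/5}.* Then |F_B| ≤ g. As G is bridgeless, each e ∈ F_B lies on a fundamental cycle of T, which has at most 2k+1 edges. The image of this cycle in N_B is a union of cycles, one of which contains e. Add these images to J_B and set F_B = ∅. This adds O(gk) vertices and preserves condition 2.

*Case 2: √k > n^{1/5}.* If |B| ≤ gk, set J_B = N_B and F_B = ∅. This is allowed because N_B is bridgeless. At most n/(gk) branches are larger, and we leave them unchanged. Since g ≥ n^{1/5} and k > n^{2/5}, they contribute at most

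$$\frac{n}{gk}\cdot\frac kg=\frac n{g^2}\le n^{3/5}\le gk .$$

In both cases Σ|F_B| = O(gk). ∎

*Proof of Theorem 2.* We may assume that G is bridgeless. For each k from diam(G) to n, run the phases using Lemma 11 and Lemma 10(i). Every run gives a rainbow colouring, and we output the one with fewest colours. The run with k = rc(G) uses O(gk) colours in each of O(log n) phases. ∎

## 7. Concluding remarks

**The ratio in terms of n.** Theorem 1 determines, up to O(k), the best guarantee that depends only on k. The best ratio as a function of n remains open. Unless P = NP it is unbounded for both problems. It is O(n^{1/5} log n) for rainbow connection and O(log n) for oriented diameter.

**Another conjecture from [5].** The authors of [5] also conjectured that minimum degree at least εn allows a colouring with boundedly many colours in which every pair is joined by a rainbow *shortest* path. This is false for every ε < 1/2.

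Take a clique on ({1, …, 2s+t} × {1, …, m}) ∪ {w}. For each s-element set A ⊆ {1, …, 2s+t}, add a vertex v_A adjacent to w and to all of A × {1, …, m}. Given t, choose s large and then m large. The minimum degree then exceeds εn.

If A and A′ are disjoint, the only shortest path from v_A to v_{A′} passes through w. So the colours of the edges wv_A must form a proper colouring of the Kneser graph. By Lovász's theorem [12], this needs t+2 colours, and t is arbitrary.
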